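\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\underline{\textbf{#1}}:\quad}
\newcommand{\done}{\hspace{1cm}$\blacksquare$}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\Struct}{\mathrm{Struct}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{The Stable Range of\\Structured Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simons and Sullivan showed that differential $K$-theory is the
Grothendieck group of structured bundles, that is, of vector bundles
with a connection given up to Chern-Simons exactness. We show that
bundles of one fixed rank suffice, and we find that rank up to a
constant factor. On a compact $n$-manifold, isomorphism classes of
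structured bundles of rank $r$ correspond bijectively to differential
$K$-classes of virtual rank $r$ once $r\ge 3\cdot2^{n/2}/\sqrt n+n^2$.
This fails on every $n$-manifold if $r\le\frac12\cdot2^{n/2}/\sqrt n$.
In the first range, every closed form representing the Chern character
of a bundle is the Chern-Weil form of a connection on that same bundle.
The results hold for both complex and unitary connections.
\end{abstract}

\section*{Introduction}

Ordinary $K$-theory has a stable range. On an $n$-manifold, a class of
virtual rank $r\ge n/2$ is represented by exactly one vector bundle, so
neither formal differences nor trivial summands are needed. This paper
determines, up to a constant factor, the corresponding range for
differential $K$-theory.

A \textbf{structured bundle} is a complex vector bundle with a class of
connections, two connections being identified when their Chern-Simons
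form is exact. The main theorem of Simons and Sullivan [1] is that the
Grothendieck group $\hat K(X)$ of these objects is a model for the
differential $K$-theory of [2]. Each class has the form $\cV-[l]$, where
$[l]$ is the trivial structured bundle of rank $l$, and $\cV$ is
determined up to trivial summands.

Let $\Struct_r(X)$ be the set of isomorphism classes of structured
bundles of rank $r$, and let $\hat K(X)_r$ be the set of classes of
virtual rank $r$. Put
\[
h=\frac{2^{n/2}}{\sqrt n},\qquad r_0=3h+n^2 .
\]

\head{Main Theorem} Let $X$ be a compact connected manifold with
corners, of dimension $n\ge2$. The natural map
$\Struct_r(X)\rightarrow\hat K(X)_r$ is
\begin{itemize}
\item[a)] injective if $r\ge n/2$;
\item[b)] bijective if $r\ge r_0$;
\item[c)] not surjective if $r\le h/2$.
\end{itemize}
The same holds for Hermitian bundles with unitary connections.

Part a) is obstruction theory. The substance lies in b) and c), whose
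bounds have ratio tending to $6$. Behind b) is the statement that on any
bundle of rank at least $r_0$, every odd form is, modulo exact forms, the
Chern-Simons form from a given connection to some other one (Theorems
2.6 and 5.4). All the Chern forms of such a bundle can therefore be
prescribed at once, subject only to their cohomology classes. If only the
first $k$ are prescribed, with $k$ fixed, the rank needed is of exact
order $n^{k-1}$.

The stable form of this statement is Proposition 2.6 of [1], known as
the Venice lemma. Pingali and Takhtajan [3] strengthened it, and Biswas
and Pingali [4] treated other structure groups. These papers do not
estimate the rank needed in the lemma. The proofs in [1] and [3] add a
line bundle for each monomial of the given form. We show in \S4 that a
sum of line bundles needs rank at least $2^{n-2}/(n-1)$, which is of the
order of $r_0^2$. Closest to our point of view is the work of Datta [5],
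who prescribed a single characteristic form on bundles of large rank,
using the methods of Gromov [6]. For the first Pontryagin form her
sufficient rank is of order $n^4$. On compact manifolds Corollary 5.6
replaces it by $7n+2$, and linear growth is optimal.

Our method is to produce the Chern-Simons form from its undifferentiated
terms $\tr A^m$. We construct one nilpotent matrix $N$ of $1$-forms whose
powers have enough entries to generate all forms. The Chern-Simons
equation for a suitable perturbation of $N$ is then triangular, and is
solved by linear algebra. For unitary connections the triangularity is
lost. There a rescaling moves any given form close to zero, and the
Nash-Moser theorem applies at $N-N^*$.

Several ingredients have ancestors elsewhere. Products of matrices of
linear forms are the branching programs of Nisan [7], and dividing the
variables into two nearly equal groups is a standard device of circuit
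complexity. Lemma 2.4 is an approximate analogue, for bundles of exterior
algebras, of a theorem of Hochster and Laksov [8] on generic polynomials.
(The exact analogue is false, see [9].) The use of Nash's implicit
function theorem to induce prescribed forms comes from [6] and [5].

We leave two questions open.
\begin{itemize}
\item[1.] Is the least rank for which b) holds asymptotic to $h/2$, the
value given by counting functions?
\item[2.] Is there a similar range for the Bott-Chern forms of
holomorphic bundles studied in [3]?
\end{itemize}

\section*{\S1. Chern-Simons Forms}

Throughout, $X$ is as in the Main Theorem, $T=T^*X\otimes\C$, and $\C^l$
also denotes the product bundle. Forms are complex valued unless stated
otherwise. We omit the wedge sign in products of matrices of forms. The
facts we need about ordinary bundles are collected in Appendix A.

For a connection $\nabla$ with curvature $F$ let
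\[
1.1)\qquad \ch(\nabla)=\sum_{j\ge0}\ch_j(\nabla),\qquad
\ch_j(\nabla)=\frac{1}{j!\,(2\pi i)^j}\tr F^j .
\]
For a path of connections $\nabla^t$ with curvatures $F_t$ let
\[
1.2)\qquad \CS(\nabla^0,\nabla^1)=\sum_{j\ge1}\kappa_j\int_0^1
\tr(\dot\nabla^tF_t^{\,j-1})\,dt \ \bmod \mathrm{exact},
\]
where $\kappa_j=1/((j-1)!\,(2\pi i)^j)$. By [1, \S1] this depends only on
the endpoints, is preserved by bundle isomorphisms, and satisfies
\[
1.3)\qquad
\begin{array}{l}
d\,\CS(\nabla^0,\nabla^1)=\ch(\nabla^1)-\ch(\nabla^0),\\[2pt]
\CS(\nabla^0,\nabla^1)+\CS(\nabla^1,\nabla^2)=\CS(\nabla^0,\nabla^2),\\[2pt]
\CS(\nabla^0\oplus\bar\nabla^0,\nabla^1\oplus\bar\nabla^1)
=\CS(\nabla^0,\nabla^1)+\CS(\bar\nabla^0,\bar\nabla^1).
\end{array}
\]
We write $\cV=[V,\nabla]$ for the structured bundle defined by $\nabla$,
and $[l]=[\C^l,d]$. An isomorphism $[V,\nabla]\cong[V',\nabla']$ is a
bundle isomorphism $\sigma:V\rightarrow V'$ with
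$\CS(\nabla,\sigma^*\nabla')=0$. Two structured bundles $\cV,\cV'$ are
equal in $\hat K(X)$ exactly when $\cV\oplus\cU\cong\cV'\oplus\cU$ for
some $\cU$.

If $A$ is a $g\times g$ matrix of $1$-forms, the path $d+tA$ represents
$\CS(d,d+A)$ by the form $\cs(A)$ with components
\[
1.4)\qquad \cs_{2j-1}(A)=\kappa_j\int_0^1
\tr\bigl(A\,(t\,dA+t^2A^2)^{j-1}\bigr)\,dt .
\]
With $m=2j-1$, the term free of $dA$ is $(\kappa_j/m)\tr A^m$.

\head{Lemma 1.5} If $\sigma_t:V\rightarrow V'$ is a smooth path of
isomorphisms and $\nabla'$ is a connection on $V'$, then
$\CS(\sigma_0^*\nabla',\sigma_1^*\nabla')=0$.

\head{Proof} Put $\nabla^t=\sigma_t^*\nabla'$ and
$s_t=\sigma_t^{-1}\dot\sigma_t$. Then $\dot\nabla^t=[\nabla^t,s_t]$. By
the Bianchi identity the integrand in 1.2) is $d\tr(s_tF_t^{\,j-1})$.
\done

\head{Lemma 1.6} Suppose that every odd form agrees in degrees less than
$2k$, modulo exact forms, with $\cs(A)$ for some $g\times g$ matrix $A$.
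Let $V$ have rank at least $g+n/2$. Then for each connection $\nabla^0$
on $V$ and each odd form $\omega$ there is a connection $\nabla^1$ on $V$
with $\CS(\nabla^0,\nabla^1)=\omega$ in degrees less than $2k$.

\head{Proof} By A.1 we may write $V=V'\oplus\C^g$. Choose a connection
$\nabla'$ on $V'$ and put $\nabla^1=\nabla'\oplus(d+A)$. By 1.3),
\[
\CS(\nabla^0,\nabla^1)=\CS(\nabla^0,\nabla'\oplus d)+\cs(A),
\]
and the last term can be chosen freely in the stated degrees. \done

\section*{\S2. The Trivial Bundle}

Assign an integer \textbf{height} to each basis vector of $\C^g$. A
matrix of forms has \textbf{weight} $w$ if its $(i,l)$ entry vanishes
unless $\mathrm{height}(i)-\mathrm{height}(l)=w$. Weights add under
multiplication and are preserved by $d$. A matrix of nonzero weight has
trace zero.

\head{Definition} A matrix $N$ of $1$-forms, of weight $1$,
\textbf{spans in degree $m$} if for every $x\in X$ the products
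$\xi\wedge\nu(x)$, with $\xi\in T_x$ and $\nu$ an entry of $N^{m-1}$,
span $\Lambda^mT_x$.

If $B$ has the single entry $\xi$ in position $(l,i)$, then
$\tr(BN^{m-1})=\xi\wedge(N^{m-1})_{il}$. When this is nonzero, $B$ has
weight $1-m$. So if $N$ spans in degree $m$, the bundle map
\[
2.1)\qquad \{B\in T\otimes\mathfrak{gl}(g,\C)\textrm{ of weight }1-m\}
\longrightarrow\Lambda^mT,\qquad B\mapsto\tr(BN^{m-1})
\]
is onto, and therefore has a smooth right inverse.

\head{Proposition 2.2} Suppose the $g\times g$ matrix $N$ spans in
degrees $1,3,\dots,2k-1$. For every odd form $\omega$ there is a
$g\times g$ matrix of $1$-forms $A$ with $\cs_m(A)=\omega_m$ for
$m=1,3,\dots,2k-1$.

\head{Proof} We look for
\[
A=N+B_1+B_3+\cdots+B_{2k-1},\qquad B_l\textrm{ of weight }1-l .
\]
Let $m=2j-1\le 2k-1$. By 1.4), $\cs_m(A)$ is a linear combination of
traces of words of form degree $m$ in the letters $N$, $dN$, $B_l$,
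$dB_l$. Only words of weight $0$ contribute.

The only letters of positive weight are $N$ and $dN$. A word of weight
$0$ containing $B_l$ or $dB_l$ must contain at least $l-1$ of these. Its
form degree is thus at least $l$, with equality only if it consists of
one $B_l$ and $l-1$ copies of $N$.

It follows that $B_l$ does not occur in $\cs_m(A)$ for $l>m$, and that
$B_m$ occurs only through the $m$ cyclic rotations of $B_mN^{m-1}$ in
$(\kappa_j/m)\tr A^m$. These have equal traces, because $m$ is odd. Hence
\[
\cs_m(A)=\kappa_j\tr(B_mN^{m-1})+\cs_m\Bigl(N+\sum_{l<m}B_l\Bigr).
\]
By 2.1) we can solve for $B_1,B_3,\dots$ in turn. \done

It remains to find a small $N$ which spans.

\head{Definition} A \textbf{chain} is a finite sequence $u^0,u^1,\dots$
in which $u^a$ is a finite list of $a$-forms, $u^0=(1)$, and each member
of $u^a$, for $a\ge1$, is a sum of products of smooth $1$-forms with
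members of $u^{a-1}$. Its size $|u|$ is the sum of the lengths of the
lists.

\head{Lemma 2.3} Given chains $u$ and $w$, there is a matrix of $1$-forms
$N$, of weight $1$ and size $|u|+|w|-1$, such that every product
$u^a_i\wedge w^b_l$ is an entry of $N^{a+b}$.

\head{Proof} Regard $u^a$ as a column and $w^b$ as a row. There are
matrices of $1$-forms $P_a,Q_b$ with $u^a=P_au^{a-1}$ and
$w^b=w^{b-1}Q_b$.

Take one basis vector of height $0$, one of height $a$ for each member of
$u^a$ with $a\ge1$, and one of height $-b$ for each member of $w^b$ with
$b\ge1$. Let $N$ act by $P_a$ from height $a-1$ to height $a$, and by
$Q_b$ from height $-b$ to height $-b+1$. The block of $N^{a+b}$ from
height $-b$ to height $a$ is
\[
P_a\cdots P_1\,Q_1\cdots Q_b=u^aw^b. \qquad\blacksquare
\]

Thus the sizes of the chains add, while the numbers of forms multiply.
This accounts for the exponent $n/2$ in $h$. The factor $1/\sqrt n$ comes
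from the next lemma.

\head{Lemma 2.4} Let $E$ be a complex bundle over $X$ of rank $p\ge n/2$.
Let $2\le j\le p$, and let $c$ be an integer with
\[
c\ \ge\ \frac1p\binom pj+\frac{3p}2-j .
\]
Then there are sections $u_1,\dots,u_c$ of $\Lambda^{j-1}E$ such that
$\sum_iE_x\wedge u_i(x)=\Lambda^jE_x$ for every $x\in X$.

\head{Proof} Let $\Gamma$ be a finite dimensional complex space of
sections of $\Lambda^{j-1}E$ which spans every fibre. A tuple
$(u_i)\in\Gamma^c$ fails exactly when there are a point $x$ and a nonzero
linear functional $\psi$ on $\Lambda^jE_x$ with
\[
\ast)\qquad \psi(e\wedge u_i(x))=0\quad\textrm{for all }e\in E_x
\textrm{ and all }i .
\]
We show that the failing tuples have measure zero.

Let $K=\{e\in E_x:\psi(e\wedge\,\cdot\,)=0\}$ and let $s$ be its
codimension. Then $\psi$ descends to $\Lambda^j(E_x/K)$, so
$j\le s\le p$. For fixed $s$, the triples $(x,K,[\psi])$ form a manifold
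$M_s$, possibly empty. It is an open subset of the projective bundle of
$\Lambda^j(E_x/K)^*$ over a Grassmann bundle of $E$, so
\[
\dim_\R M_s=n+2s(p-s)+2\binom sj-2 .
\]
The map $\Lambda^{j-1}E_x\rightarrow E_x^*$ given by
$u\mapsto\psi(\,\cdot\wedge u)$ is the transpose of
$e\mapsto\psi(e\wedge\,\cdot\,)$, so it has rank $s$. Hence $\ast)$
defines a subbundle $Z_s$ of $M_s\times\Gamma^c$ of complex corank $cs$.

The quantity $\frac1s\binom sj=\frac1j\binom{s-1}{j-1}$ increases with
$s$. Using this and $s\ge j\ge2$,
\[
cs\ \ge\ \frac sp\binom pj+s(p-j)+\frac{sp}2\ \ge\ \binom sj+s(p-s)+p .
\]
As $2p\ge n$, we get $2cs>\dim_\R M_s$, that is,
$\dim_\R Z_s<\dim_\R\Gamma^c$. So the projection of each $Z_s$ to
$\Gamma^c$ has measure zero. \done

For $1\le 2k-1\le n$ put
\[
g_k=2\sum_{a=0}^{k-1}\binom{\lfloor3n/2\rfloor}{a}-1 .
\]
For fixed $k$ this is $O(n^{k-1})$, and $g_2\le3n+1$.

\head{Proposition 2.5}
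\begin{itemize}
\item[a)] There is an $N$ of size $g\le r_0-n/2$ which spans in every
positive degree.
\item[b)] There is an $N$ of size $g_k$ which spans in degrees
$1,3,\dots,2k-1$.
\end{itemize}

\head{Proof} a) Let $q$ be the integer with $h\le2^q<2h$, and put
$p=n-q$. Since $1<h\le2^{\lfloor n/2\rfloor}$, we have $q\ge1$ and
$p\ge n/2$. By A.1, $T=E\oplus\C^q$ with $E$ of rank $p$.

Let $w^b$ list the monomials of degree $b$ in a frame of $\C^q$. This is
a chain of size $2^q$. Let $u^0=(1)$, and for $2\le j\le p$ let $u^{j-1}$
be given by Lemma 2.4, with the least allowed $c$. Then
\[
\ast\ast)\qquad \sum_iE\wedge u_i^{a-1}=\Lambda^aE\qquad(1\le a\le p).
\]
A surjection of bundles splits, so every section of $\Lambda^aE$ has the
form $\sum_i\xi_i\wedge u_i^{a-1}$ with smooth $\xi_i$. In particular
$u^0,\dots,u^{p-1}$ is a chain.

Take $N$ from Lemma 2.3. We have
$\Lambda^mT=\bigoplus_{a+b=m}\Lambda^aE\otimes\Lambda^b\C^q$. By
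$\ast\ast)$, a summand with $a\ge1$ is spanned by the forms
$\xi\wedge u^{a-1}_i\wedge w^b_l$ with $\xi\in E$. The summand with $a=0$
is spanned by the forms $\xi\wedge w_l^{m-1}$ with $\xi\in\C^q$. So $N$
spans in degree $m$.

Its size satisfies
\[
g\ \le\ 2^q+\sum_{j=2}^p\Bigl(\frac1p\binom pj+\frac{3p}2-j+1\Bigr)
\ \le\ 2^q+\frac{2^p}p+p(p-1).
\]
Put $y=2^q/h\in[1,2)$. Then $2^p/p\le2^{p+1}/n=2h/y$, and $y+2/y\le3$.
Hence $g+n/2\le3h+p^2\le r_0$.

b) By A.3, $T$ is spanned by $\lfloor3n/2\rfloor$ sections. For
$a\le k-1$ let $u^a=w^a$ list the monomials of degree $a$ in these
sections, and apply Lemma 2.3. Up to sign, every monomial of degree $2a$
is an entry of $N^{2a}$. \done

Lemma 1.6 and Propositions 2.2 and 2.5 now give

\head{Theorem 2.6} Let $\nabla^0$ be a connection on a bundle $V$ of rank
$r$, and let $\omega$ be an odd form.
\begin{itemize}
\item[a)] If $r\ge r_0$, there is a connection $\nabla^1$ on $V$ with
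$\CS(\nabla^0,\nabla^1)=\omega \bmod \mathrm{exact}$.
\item[b)] If $r\ge g_k+n/2$, the same holds in degrees less than $2k$.
\end{itemize}

\section*{\S3. \, $\hat K(X)$ in a Fixed Rank}

We first bound the rank of the inverses given by [1, Theorem 1.15].

\head{Lemma 3.1} Let $r\ge r_0$. For every structured bundle $\cU$ there
is a $\cW$ of rank $r$ with $\cU\oplus\cW\cong[l]$, where
$l=r+\mathrm{rank}\,\cU$.

\head{Proof} Let $\cU=[U,\nabla^U]$. By A.3 there is a bundle $W$ of rank
$r$ with $U\oplus W\cong\C^l$. Choose a connection $\nabla^0$ on $W$.
Theorem 2.6 gives $\nabla^1$ with
$\CS(\nabla^0,\nabla^1)=-\CS(d,\nabla^U\oplus\nabla^0)$. By 1.3),
$\CS(d,\nabla^U\oplus\nabla^1)=0$. \done

\head{Proposition 3.2} If $r\ge n/2$, then
$\Struct_r(X)\rightarrow\hat K(X)_r$ is injective.

\head{Proof} Suppose $[V,\nabla]\oplus\cU\cong[V',\nabla']\oplus\cU$. By
Lemma 3.1 we may take $\cU=[l]$. So there is an isomorphism
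$\sigma:V\oplus\C^l\rightarrow V'\oplus\C^l$ with
$\CS(\nabla\oplus d,\sigma^*(\nabla'\oplus d))=0$. By A.2, a path of
isomorphisms joins $\sigma$ to one of the form $\psi\oplus\mathrm{id}$.
Lemma 1.5 and 1.3) give
\[
0=\CS(\nabla\oplus d,\ \psi^*\nabla'\oplus d)=\CS(\nabla,\psi^*\nabla').
\]
Thus $\psi$ is an isomorphism of structured bundles. \done

\head{Proposition 3.3} If $r\ge r_0$, then
$\Struct_r(X)\rightarrow\hat K(X)_r$ is onto.

\head{Proof} Let $[V,\nabla^V]-[W,\nabla^W]$ have virtual rank $r$. By
A.3 there are a bundle $S$ of rank $r$ and, for some $l$, an isomorphism
$\sigma:S\oplus W\oplus\C^l\rightarrow V\oplus\C^l$. Choose a connection
$\nabla^0$ on $S$. Theorem 2.6 gives $\nabla^1$ on $S$ with
\[
\CS(\nabla^0,\nabla^1)=
\CS\bigl(\nabla^0\oplus\nabla^W\oplus d,\ \sigma^*(\nabla^V\oplus d)\bigr).
\]
By 1.3), $\sigma$ is then an isomorphism from
$[S,\nabla^1]\oplus[W,\nabla^W]\oplus[l]$ to $[V,\nabla^V]\oplus[l]$.
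So $[S,\nabla^1]$ represents the given class. \done

Together these prove

\head{Theorem 3.4} For $r\ge r_0$, \quad
$\Struct_r(X)\stackrel{\cong}{\longrightarrow}\hat K(X)_r$.

\head{Corollary 3.5} Let $r\ge r_0$.
\begin{itemize}
\item[a)] Every structured bundle $\cV$ of rank $r+l$, with $l\ge0$, is
isomorphic to $\cW\oplus[l]$ for a unique $\cW\in\Struct_r(X)$.
\item[b)] If $V$ has rank $r$, every closed form representing the Chern
character of $V$ equals $\ch(\nabla)$ for a connection $\nabla$ on $V$.
Likewise, any closed forms representing the Chern classes of $V$ are the
Chern forms of a single connection on $V$.
\end{itemize}
For the first $k$ of these forms, b) holds as soon as $r\ge g_k+n/2$.

\head{Proof} For a), represent $\cV-[l]$ by $\cW$ using Theorem 3.4, and
apply Proposition 3.2 in rank $r+l$. For b), write the given form as
$\ch(\nabla^0)+d\omega$ and apply Theorem 2.6 and 1.3). Newton's
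identities express $c_1,\dots,c_k$ and $\ch_1,\dots,\ch_k$ as polynomials
in each other, both for forms and for classes. This gives the statement
on Chern forms. The last sentence follows in the same way from Theorem
2.6 b). \done

\section*{\S4. The Lower Bound}

The obstruction in low rank is local, so it is present on every manifold.

\head{Proposition 4.1} Let $J$ be a set of positive integers, and suppose
\[
(n-1)\,r^2\ <\ D=\sum_{j\in J}\binom{n-1}{2j-1}.
\]
Then for every even form $\mu$ there is a real odd form $\theta$ such that
no connection on any bundle of rank $r$ satisfies
$\ch_j(\nabla)=(\mu+d\theta)_{2j}$ for all $j\in J$.

\head{Proof} Take coordinates $x_1,\dots,x_n$ centred at an interior
point, and write $\partial_n=\partial/\partial x_n$. For an even form
$\eta$, the contractions $i_{\partial_n}\eta_{2j}$, $j\in J$, involve only
$dx_1,\dots,dx_{n-1}$, and so have $D$ coefficient functions in all. Let
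$\tau_s(\eta)$ be the list of their Taylor polynomials of order $s$ at
the origin. It lies in $\C^b$, where $b=D\binom{n+s}n$.

Given a connection of rank $r$, choose near the origin a frame which is
parallel along the $x_n$ lines. In this frame $\nabla=d+A$ with
$A(\partial_n)=0$, so $A$ consists of $(n-1)r^2$ functions. By 1.1),
$\tau_s(\ch(\nabla))$ is a fixed polynomial function of their Taylor
coefficients of order at most $s+1$. It therefore lies in the image of a
polynomial map
\[
\C^a\rightarrow\C^b,\qquad a=(n-1)\,r^2\binom{n+s+1}n .
\]
As $s\rightarrow\infty$, the ratio $a/b$ tends to $(n-1)r^2/D<1$. Fix $s$
with $a<b$. The components of the map are then algebraically dependent,
so some nonzero polynomial $P$ vanishes on its image. Choose $v\in\R^b$
with $P(\tau_s(\mu)+v)\ne0$.

Let $\alpha$ be the real odd form in $dx_1,\dots,dx_{n-1}$ whose
coefficients are the polynomials listed by $v$. Integrate these
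coefficients with respect to $x_n$, and multiply by a cutoff function
equal to $1$ near the origin. The resulting form $\theta$ has
$i_{\partial_n}d\theta=\alpha$ near the origin. Hence
$P(\tau_s(\mu+d\theta))\ne0$. \done

\head{Theorem 4.2} If $(n-1)r^2<2^{n-2}$, and in particular if
$r\le h/2$, then $\Struct_r(X)\rightarrow\hat K(X)_r$ is not onto.

\head{Proof} Let $J$ consist of all positive integers, so that
$D=2^{n-2}$, and take $\theta$ from Proposition 4.1 with $\mu=0$. By
Theorem 2.6 there is a connection $\nabla$ on some $\C^l$ with
$\CS(d,\nabla)=\theta$. The class $[\C^l,\nabla]-[l]+[r]$ has virtual
rank $r$ and Chern character form $r+d\theta$. No structured bundle of
rank $r$ has this Chern character form. \done

\head{Remarks} Taking $\mu=\ch(\nabla^0)$ shows that Corollary 3.5 b)
fails for every bundle of rank at most $h/2$.

Taking $J=\{k\}$ shows that to prescribe $\ch_k$ freely one needs
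$r^2\ge\binom{n-1}{2k-1}/(n-1)$. So for fixed $k\ge2$ the order $n^{k-1}$
in Theorem 2.6 b) is optimal.

For a direct sum of $r$ line bundles with connection, $A$ may be taken
diagonal, and consists of only $(n-1)r$ functions. The same proof shows
that such sums cannot realize all the forms $r+d\theta$ unless
$r\ge2^{n-2}/(n-1)$.

\section*{\S5. Hermitian Vector Bundles}

Now bundles are Hermitian, connections and isomorphisms are unitary, and
the forms to be realized are real. The proof of Proposition 2.2 does not
carry over. A skew-Hermitian matrix containing $B_m$ also contains its
conjugate transpose $B_m^*$, and terms such as $\tr(B_m\,dB_m^*)$ then
appear in low degree.

We use instead the surjective form of the Nash-Moser theorem
[10, Part III, Theorem 1.1.3]. \emph{Let $\Phi$ be a smooth tame map from
an open subset $\mathcal O$ of a tame Fr\'echet space to a tame Fr\'echet
space. If the derivatives $D\Phi(y)$, $y\in\mathcal O$, have a smooth tame
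family of right inverses, then the image of $\Phi$ contains a
neighbourhood of each $\Phi(y)$.} By [10, Part II], finite dimensional
spaces, spaces of sections over a closed manifold, and finite products of
these are tame, and nonlinear differential operators are smooth tame maps.

\head{Proposition 5.1} Let $X$ be closed, and suppose the $g\times g$
matrix $N$ spans in degrees $1,3,\dots,2k-1$. For every real odd form
$\omega$ there is a $\mathfrak u(g)$-valued $1$-form $A$ with
$\cs_m(A)=\omega_m+\mathrm{exact}$ for $m=1,3,\dots,2k-1$.

\head{Proof} All sums over $j$ run from $1$ to $k$. For
$\varepsilon\in\R$ and a $\mathfrak u(g)$-valued $1$-form $A$ put
\[
F_t=t\varepsilon\,dA+t^2A^2,\qquad
\cs^\varepsilon(A)=\sum_j\kappa_j\int_0^1\tr(AF_t^{\,j-1})\,dt .
\]
This is a real form, polynomial in $\varepsilon$. By 1.4),
\[
5.2)\qquad \cs^\varepsilon_m(A)=\varepsilon^m\,\cs_m(A/\varepsilon)
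\qquad(\varepsilon\ne0).
\]

We first compute the derivative in $A$. Let $Q$ be the symmetrized trace
in $j$ arguments, extended to matrices of forms. Note that $\kappa_jQ$ is
real on $\mathfrak u(g)$. Put $D_t=\varepsilon d+t[A,\,\cdot\,]$. Then
$D_tF_t=0$ and $\partial_tF_t=D_tA$, and the derivative of $F_t$ in the
direction $B$ is $tD_tB$. For $j\ge2$, the invariance of $Q$ gives
\[
\varepsilon\,dQ(A,B,F_t,\dots,F_t)
=Q(B,D_tA,F_t,\dots,F_t)-Q(A,D_tB,F_t,\dots,F_t).
\]
So the derivative of $\tr(AF_t^{\,j-1})$ in the direction $B$ is
\[
\partial_t\bigl(t\tr(BF_t^{\,j-1})\bigr)
-(j-1)\,t\varepsilon\,dQ(A,B,F_t,\dots,F_t),
\]
the last term being absent for $j=1$. Integrating in $t$,
\[
5.3)\qquad D\cs^\varepsilon(A)\,B=L_{\varepsilon,A}B-d(S_{\varepsilon,A}B),
\]
where
\begin{align*}
L_{\varepsilon,A}B&=\sum_j\kappa_j
\tr\bigl(B(\varepsilon\,dA+A^2)^{j-1}\bigr),\\
S_{\varepsilon,A}B&=\varepsilon\sum_{j\ge2}(j-1)\kappa_j
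\int_0^1t\,Q(A,B,F_t,\dots,F_t)\,dt .
\end{align*}
Neither expression differentiates $B$. In particular $L_{\varepsilon,A}$
is a map of real vector bundles
$T^*X\otimes\mathfrak u(g)\rightarrow\bigoplus_j\Lambda^{2j-1}T^*X$.

Next we examine the point $\varepsilon=0$, $A_0=N-N^*$. The matrix $N^*$
has weight $-1$, so a word of odd length in $N$ and $N^*$ has odd weight
and trace zero. Hence $\cs^0(A_0)=0$.

\head{Claim} $L_{0,A_0}$ is onto at every point.

It suffices to prove this for the complexification, which is given by the
same formula on $T\otimes\mathfrak{gl}(g,\C)$. Let $m\le2k-1$ be odd and
let $B$ have weight $1-m$. Counting weights,
\[
\tr(BA_0^{\,l-1})=0\quad(l<m),\qquad
\tr(BA_0^{\,m-1})=\tr(BN^{m-1}).
\]
By 2.1), the image contains every element of $\Lambda^mT$ up to terms of
higher degree. Descending induction on $m$ proves the Claim.

Now let $\beta$ range over real even forms of degree at most $2k-2$, and
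define
\[
\Phi(\varepsilon,A,\beta)=(\varepsilon,\ \cs^\varepsilon(A)+d\beta).
\]
Its target is the product of $\R$ with the real odd forms of degree less
than $2k$. Let $\mathcal O$ be the set of triples for which
$L=L_{\varepsilon,A}$ is onto at every point. It is open, and it contains
$(0,A_0,0)$. Using fixed metrics on the two bundles, put
$M=L^*(LL^*)^{-1}$, a pointwise right inverse of $L$.

Given $(e,\eta)$ in the target, set
\[
B=M\bigl(\eta-e\,\partial_\varepsilon\cs^\varepsilon(A)\bigr),\qquad
\gamma=S_{\varepsilon,A}B .
\]
By 5.3), $D\Phi(\varepsilon,A,\beta)(e,B,\gamma)=(e,\eta)$. The values of
$B$ and $\gamma$ at a point are smooth functions of $\varepsilon$, $e$,
the value of $\eta$ and the $1$-jet of $A$, and are linear in $(e,\eta)$.
Regarding $\varepsilon$ and $e$ as constant functions, we see that both
$\Phi$ and this family of right inverses are given by differential
operators. They are therefore smooth and tame.

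By the Nash-Moser theorem, the image of $\Phi$ contains a neighbourhood
of $\Phi(0,A_0,0)=(0,0)$. As $\varepsilon\rightarrow0$, the pair
$(\varepsilon,\sum_j\varepsilon^{2j-1}\omega_{2j-1})$ tends to $(0,0)$ in
the $C^\infty$ topology. So for some $\varepsilon>0$ there are $A$ and
$\beta$ with
\[
\cs_m^\varepsilon(A)+d\beta_{m-1}=\varepsilon^m\omega_m
\qquad(m=1,3,\dots,2k-1).
\]
By 5.2), $A/\varepsilon$ is the required form. \done

\head{Theorem 5.4} Theorems 2.6, 3.4 and 4.2, Lemma 3.1, Proposition 3.2
and Corollary 3.5 hold for Hermitian bundles, unitary connections and
real forms, with the same bounds on the rank.

\head{Proof} The flow of an inward vector field embeds $X$ in its own
interior. Enclose the image in a compact connected codimension zero
submanifold with smooth boundary, and double that submanifold. (If $X$ is
already closed, do nothing.) In this way $X$ lies in a closed connected
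$n$-manifold $Y$, and smooth forms on $X$ extend to $Y$.

Apply Propositions 2.5 and 5.1 on $Y$ and restrict to $X$. This gives the
hypothesis of Lemma 1.6 for real forms, with $A$ skew-Hermitian. The
proof of that lemma, with an orthogonal splitting, yields the Hermitian
Theorem 2.6. The arguments of \S3 use only that theorem, \S1 and Appendix
A, all of which hold in the unitary setting. Proposition 4.1 applies to
all connections and produces a real $\theta$, so the proof of Theorem 4.2
is also unchanged. \done

This completes the proof of the Main Theorem. As a special case, the
stabilization in [1, Corollary 5.1] can be dropped in high rank.

\head{Corollary 5.5} A Hermitian bundle of rank at least $r_0$ over a
closed Riemannian $n$-manifold has a unitary connection whose Chern
character form is harmonic.

\head{Corollary 5.6} Let $n\ge4$, and let $V$ be a real Euclidean bundle
over $X$ of rank at least $7n+2$. Every real closed $4$-form representing
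$p_1(V)$ is the first Pontryagin form of a metric connection on $V$. This
fails for every $V$ whose rank $r$ satisfies $6r^2<(n-2)(n-3)$.

\head{Proof} For a metric connection, the form $p_1$ is $\ch_2$ of the
complexification. A real bundle of rank greater than $n$ has a nowhere
zero section. Since $n+2g_2\le7n+2$, we may write $V=V'\oplus\C^{g_2}$ as
real bundles. For a metric connection $\nabla'$ on $V'$ and a
skew-Hermitian $A$,
\[
p_1(\nabla'\oplus(d+A))=p_1(\nabla')+2\,\ch_2(d+A)
=p_1(\nabla')+2\,d\cs_3(A).
\]
As in the proof of Theorem 5.4, the last term can be any real exact
$4$-form. The second statement is Proposition 4.1 with $J=\{2\}$. \done

\section*{Appendix A}

We record the standard facts about the stable range of ordinary bundles
(see [11]). The manifold $X$ has the homotopy type of a complex of
dimension at most $n$, and the space of $l$-frames in $\C^{r+l}$ is
$2r$-connected. By obstruction theory, a bundle of rank $r+l$ over $X$
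has an $l$-frame if $n\le2r+1$, and any two $l$-frames are homotopic if
$n\le2r$. Frames and homotopies may be taken smooth.

\head{Proposition}
\begin{itemize}
\item[A.1] If $r\ge\lfloor n/2\rfloor$, every bundle of rank $r+l$ has
the form $V\oplus\C^l$.
\item[A.2] If $V$ and $V'$ have rank $r\ge n/2$, every isomorphism
$\sigma:V\oplus\C^l\rightarrow V'\oplus\C^l$ is joined by a smooth path
of isomorphisms to one of the form $\psi\oplus\mathrm{id}$.
\item[A.3] If $r\ge\lfloor n/2\rfloor$, every class of virtual rank $r$
in $K(X)$ is the class of a bundle, and for every bundle $U$ there is a
$W$ of rank $r$ with $U\oplus W$ trivial. In particular, $T$ is spanned
by $\lfloor3n/2\rfloor$ sections.
\end{itemize}

\head{Proof} A.1 is the existence of an $l$-frame.

For A.2, deform the frame $\sigma|\C^l$ to the standard $l$-frame of
$V'\oplus\C^l$. By homotopy lifting, $\sigma$ deforms with it to an
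isomorphism which is the identity on $\C^l$. This isomorphism is block
triangular, and we scale its off-diagonal block to zero.

For A.3, write the class as $V''-\C^l$ and apply A.1 to $V''$. For the
class $\C^{r+\mathrm{rank}\,U}-U$ this gives a $W$ with $U\oplus W$ stably
trivial. If $U\ne0$, the sum has rank at least $n/2$ and is trivial by
A.2. If $U=0$, take $W=\C^r$. \done

The same proofs apply to Hermitian bundles, with orthonormal frames and
unitary isomorphisms. In that case the off-diagonal block in A.2 is
already zero.

\section*{References}

\begin{enumerate}
\item Simons, J. and Sullivan, D. ``Structured Vector Bundles Define
Differential $K$-Theory''. Quanta of Maths, Clay Math. Proc. 11. 2010.
pp. 579-599.

\item Hopkins, M.J. and Singer, I.M. ``Quadratic Functions in Geometry,
Topology, and $M$-Theory''. J. Diff. Geom. 70. 2005. pp. 329-452.

\item Pingali, V.P. and Takhtajan, L.A. ``On Bott-Chern Forms and Their
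Applications''. Math. Ann. 360. 2014. arXiv:1102.1105.

\item Biswas, I. and Pingali, V.P. ``Inverses of Structured Vector
Bundles''. arXiv:1502.00071. 2015.

\item Datta, M.
\begin{enumerate}
\item ``Connections with Prescribed First Pontrjagin Form''. Trans. Amer.
Math. Soc. 355. 2003. pp. 3813-3824.
\item ``Universal Property of Chern Character Forms of the Canonical
Connection''. Geom. Funct. Anal. 14. 2004.
\end{enumerate}

\item Gromov, M. ``Partial Differential Relations''. Springer-Verlag,
Berlin. 1986.

\item Nisan, N. ``Lower Bounds for Non-Commutative Computation''. Proc.
23rd ACM Symposium on Theory of Computing. 1991. pp. 410-418.

\item Hochster, M. and Laksov, D. ``The Linear Syzygies of Generic
Forms''. Comm. Algebra 15. 1987. pp. 227-239.

\item Fr\"oberg, R. and Lundqvist, S. ``Extremal Hilbert Series''.
arXiv:1711.01232. 2017.

\item Hamilton, R.S. ``The Inverse Function Theorem of Nash and Moser''.
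Bull. Amer. Math. Soc. (N.S.) 7. 1982. pp. 65-222.

\item Husemoller, D. ``Fibre Bundles''. Third edition. Springer-Verlag,
New York. 1994.
\end{enumerate}

\end{document}
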